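\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\GG}{\mathcal{GG}}
\newcommand{\Zf}{\mathcal Z^{\mathrm{st,fin}}}
\newcommand{\Fc}{\mathfrak c}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Laf}{\mathrm{Laf}}
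\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nr}{Nr}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Nonabelian Fourier kernels by mirabolic averaging]
{Nonabelian Fourier kernels on $\SL_2$ and $\GL_2$\\ by mirabolic averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo and Ng\^o expressed the Braverman--Kazhdan kernels of $\SL_2$ and $\GL_2$ in terms of the
abelian kernels of the maximal tori, over $\BR$, $\BC$ and the non-archimedean local fields of odd
residual characteristic. We give a short proof of their theorem, uniform in the field. Its main
step, the integral formula for the Lafforgue transform, is obtained by averaging a test function
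over the mirabolic subgroup. Their descent formula is a corollary. Two coefficients in the
non-archimedean formula are corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical context}
In the theories of Tate and of Godement--Jacquet, local gamma factors are the eigenvalues of
convolution with $\psi\circ\tr$. Braverman and Kazhdan \cite{BK} asked for a similar kernel
$J^\rho$ for every reductive group and every representation $\rho$ of its dual group. For a torus
the answer comes from Tate's thesis, and Ng\^o \cite{Ngo} suggested assembling $J^\rho$ from the
kernels of the maximal tori. Luo and Ng\^o \cite[Thm.~2.4.1]{LN} achieved this for $\SL_2$ and
$\GL_2$. Their formula combines the Gelfand--Graev transforms with an operator $\Laf$, due to
L.~Lafforgue, which multiplies the Fourier transform in the trace variable by $|\xi|$.

The hard part of \cite{LN} is to show that $\Laf$ turns traces into eigenvalues. This is deduced
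there from a descent formula. The proof of that formula starts with a case-by-case study of the
Moy--Tadi\'c basis of the Bernstein center \cite{MT} and of the archimedean Plancherel measures.
It continues with a regularized fourfold integral for supercuspidal representations and a
different computation for principal series. The inversion of the descent then uses the trace
Paley--Wiener theorem and the density of stable characters. The recent survey \cite{Luo} refers to
the same route through the descent formula.

We replace these steps by two properties of the mirabolic subgroup $P$ of $\GL_2$. First, a matrix
in the open Bruhat cell is conjugate to a companion matrix by a unique element of $P$. Averaging a
function over $P$ therefore gives a function of the trace and the determinant. Second, all
irreducible tempered representations of $\GL_2$ restrict to one square-integrable representation of
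$P$. Averaging an operator over $P$ therefore gives a scalar. As $P$ is not unimodular, to obtain
the trace one must first multiply by the formal degree operator, which is multiplication by $|\xi|$
in the Kirillov model. This is Lafforgue's factor.

The ingredients are not new. The orthogonality relation for $P$ is the basic example of the theory
of Duflo and Moore \cite{DM}. Mirabolic conjugation and companion matrices were used by Cheng and
Ng\^o \cite{CN} for the Braverman--Kazhdan conjecture over finite fields. The computation in
Section~\ref{sec:GG} is that of Gelfand and Graev \cite[Ch.~2, \S5]{GGPS}, with test functions
chosen to make it converge. The principle behind it, that the Fourier transform of a stable
character is a Bessel function, is developed by Sakellaridis \cite{Sak} after Rudnick. The
operators $\CE_\alpha$ below, and the use of elliptic orthogonality to invert the descent, are due
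to Luo and Ng\^o. What we add is the direct proof of Theorem~\ref{thm:Laf}, for a class of functions
large enough that the main formula can simply be verified.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the classical representation theory that we quote and introduces our
test functions. Section~\ref{sec:GG} derives the Gelfand--Graev formula.
Section~\ref{sec:Laf}, which is independent of Section~\ref{sec:GG}, contains the averaging
argument. Section~\ref{sec:inv} proves the inversion and descent formulae, and
Section~\ref{sec:kernel} applies them to $J^\rho$. No result of \cite{LN} is used. We do not revisit
its applications to basic functions and orbital Hankel transforms.

\subsection{Explicit formulae}
Let $F$ be $\BR$, $\BC$ or a non-archimedean local field of odd residual characteristic, and let
$G=\SL_2(F)$ or $\GL_2(F)$. Put
\[
A=\det G,\quad \Fc=F\times A,\quad \bc=(\tr,\det):G\to\Fc,\quad
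\Delta(t,a)=|t^2-4a|^{1/2}|a|^{-1/2}.
\]
Let $\wh G$ be the set of tempered $L$-packets. The stable character $\theta_\pi$ of $\pi\in\wh G$ is
a function on $\Fc$. Fourier transforms on $\Fc$ are taken in $t$, as tempered distributions.
Measures and pairings are fixed in \S\ref{ss:notation}, and the remaining terms are defined in
\S\S\ref{ss:facts}--\ref{ss:center}.

\subsubsection{The Lafforgue transform}
Put $\Laf(f)=|a|^{1/2}\CF_\psi\big(|\cdot|\,\CF_{\psi^{-1}}f\big)$.

\begin{thm}\label{thm:Laf}
Let $f$ be a function on $\Fc$ with $\la|f|,1+\Delta^{-1}\ra<\infty$, and assume that
$\gamma(\pi)=\la f,\theta_\pi\ra$ is rapidly decreasing on $\wh G$. Then $\Laf(f)$ is a function,
and $(\Laf(f)\circ\bc)\ud g$ is the invariant distribution that acts on each $\pi\in\wh G$ by
$\gamma(\pi)$.
\end{thm}

\subsubsection{Inversion and descent formulae}
Index the \'etale quadratic $F$-algebras $E_\alpha$ by $\CI=\{0\}$, $\{0,1\}$ or $\{0,1,\pm1/2\}$,
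according as $F$ is complex, real or non-archimedean. Here $E_0$ is split and $E_{\pm1/2}$ are
ramified. Let $\iota$, $\eta_\alpha$ and $\lambda_\alpha$ be the involution, the quadratic character
and the Weil constant of $E_\alpha$. Put
\[
E_\alpha^a=\{e\in E_\alpha\mid \Nr e=a\},\qquad T_\alpha=\{e\in E_\alpha\mid \Nr e\in A\},
\]
and write $\bc$ also for $(\tr,\Nr):T_\alpha\to\Fc$. An $\iota$-invariant function $u$ on $T_\alpha$
descends to $\bc(T_\alpha)$; its extension by zero to $\Fc$ is $\nu_\alpha(u)$. Let $\bv$ be the
function on $\Fc$ equal to $\bv_\alpha=\operatorname{vol}(E^1_\alpha)^{-1}$ on the regular part of
$\bc(T_\alpha)$ for $\alpha\neq0$, and to zero off the elliptic locus. Define
\[
\GG_\alpha(f)=\lambda_\alpha\CF_{\psi^{-1}}(\eta_\alpha\CF_\psi f),\qquad
\CT_\alpha(f)=\lambda_\alpha\CF_{\psi}(\eta_\alpha\CF_{\psi^{-1}}f)\circ\bc|_{T_\alpha},
\]
and, for $\alpha\ne0$,
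\[
\CE_\alpha(u)=\bv\Delta\cdot\GG_\alpha\Big(\frac{\nu_\alpha(u)}{\bv_\alpha\Delta}\Big).
\]
The last product is formed on the open elliptic locus and extended by zero. Put
$\CE^\circ_1=\CE_1$ and $\CE^\circ_{\pm1/2}(u)=\CE_{\pm1/2}(u^{++})$, where $u^{++}$ is $u$ minus its
isotypic components for the two characters of $E^1_{\pm1/2}$ with trivial square. Finally, put
\[
\CE_0(u)=\nu_0(u)-\sum_{\alpha\neq0}\CE^\circ_\alpha\big(\CT_\alpha\nu_0(u)\big),\qquad
\CE_0^{\perp\triv}(u)=\CE_0(u)-2\bv\Delta\,\la\nu_0(u),1\ra_a .
\]

An element $z$ of the finite part $\Zf$ of the stable Bernstein center has \emph{descents}
$J_\alpha\in\CS(T_\alpha)$. They are defined by the condition that $z$ acts by $\la J_\alpha,\chi\ra$
on the dihedral representation $\pi_\chi$ attached to a character $\chi$ of $T_\alpha$.

\begin{thm}[cf.\ {\cite[Thm.~8.1.2]{LN}}]\label{thm:inv}
Descent is a bijection from $\Zf$ onto the set of families $(J_\alpha)_{\alpha\in\CI}$, with
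$J_\alpha\in\CS(T_\alpha)$, for which $\la J_\alpha,\chi\ra$ depends only on $\pi_\chi$. The element
with descents $J_\alpha$ is $(J\circ\bc)\ud g$, where
\begin{enumerate}
\item $J=\Laf\big(\nu_0(J_0)\big)$ if $F=\BC$;
\item $J=\Laf\big(\CE_0(J_0)+\CE_1(J_1)\big)$ if $F=\BR$;
\item $J=\Laf\big(\CE_0^{\perp\triv}(J_0)+\sum_{\alpha\ne0}\CE^\circ_\alpha(J_\alpha)\big)$ if $F$ is
non-archimedean.
\end{enumerate}
\end{thm}

\begin{cor}[cf.\ {\cite[Thm.~6.1.1]{LN}}]\label{cor:descent}
In Theorem~\ref{thm:inv}, the function $|\cdot|^{-1}\CF_{\psi^{-1}}J(\cdot,a)$ is integrable on $F$,
and
\[
J_\alpha(e)=\lambda_\alpha|\Nr e|^{-1/2}\,
\CF_\psi\Big(\frac{\eta_\alpha}{|\cdot|}\CF_{\psi^{-1}}J\Big)(\bc(e)),\qquad e\in T_\alpha .
\]
\end{cor}

\subsubsection{Nonabelian Fourier kernels}
Let $(G,\rho,\partial)$ be one of the following:
\begin{itemize}
\item $G=\GL_2(F)$, $\rho=\det^{-n}\otimes\operatorname{Sym}^{2n+1}$ and $\partial=\det$;
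\item $G=F^\times\times\SL_2(F)$, $\rho$ is the irreducible representation of
$\BC^\times\times\SO_3(\BC)$ of dimension $2n+1$ on which $\BC^\times$ acts by scaling, and $\partial$
is the first projection.
\end{itemize}
In the second case $T_\alpha=F^\times\times E^1_\alpha$, and the first coordinate is a parameter for
all the operators above. Put $\gamma^\rho(\pi)=\gamma(1/2,\pi^\vee,\rho,\psi)$. Let $J^\rho$ be the
invariant distribution acting on $\pi\in\wh G$ by $\gamma^\rho(\pi)$. Let $\wt J^\rho_\alpha$ be the
distribution on $T_\alpha$ with Mellin transform $\chi\mapsto\gamma^\rho(\pi_\chi)$. It is the
abelian kernel of $T_\alpha$ times a power of $\lambda_\alpha$; see \S\ref{ss:abelian}. As in
\cite[\S2.4]{LN}, the formula for $J^\rho$ is understood after a truncation in $\partial$ and a
truncation of the spectrum.

\begin{thm}[cf.\ {\cite[Thm.~2.4.1]{LN}}]\label{thm:kernel}
Formulae \textup{(1)--(3)} express $J^\rho$ in terms of the $\wt J^\rho_\alpha$. Precisely, let
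$\varphi\in C_c^\infty(F^\times)$, viewed as a function on $G$ and on $T_\alpha$ through $\partial$,
and let $\zeta\in\Zf$ have descents $\zeta_\alpha$. Then $\zeta*(\varphi J^\rho)$ lies in $\Zf$ and is
given by \textup{(1)--(3)} with
\[
J_\alpha=\zeta_\alpha*(\varphi\wt J^\rho_\alpha).
\]
There is a sequence of such $\zeta$ along which $\zeta*(\varphi J^\rho)\to\varphi J^\rho$ as
distributions, for every $\varphi$.
\end{thm}

\begin{rmk}
Formula (3) differs in two places from the one printed in the September 2024 version of \cite{LN}.
Both changes are forced, since $\Laf$ is injective on integrable functions.
\begin{enumerate}
\item[(i)] The last sum is printed with $\CE_\alpha$ in place of $\CE^\circ_\alpha$, although the
projections $u^{++}$ do appear in the definition of $\CE_0$. For the projector onto the four-element
$L$-packet of $\SL_2(F)$, Lemma~\ref{lem:E} shows that each of the three terms
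$\CE_\alpha(J_\alpha)$ already equals the required total.
\item[(ii)] The factor $2$ in $\CE_0^{\perp\triv}$ is absent. It is needed for orthogonality to the
trivial character, because $\la\bv\Delta,1\ra_a=1/2$ by Lemma~\ref{lem:dual} applied to the Steinberg
representation.
\end{enumerate}
The operator $\GG_\alpha$ is normalized as in \cite[Thm.~7.4.1]{LN}. The factor $|a|^{1/2}$ in
$\Laf$ corresponds to the factor $|\Nr e|^{-1/2}$ in \cite[Thm.~6.1.1(2)]{LN}.
\end{rmk}

\subsection{Notation and conventions}\label{ss:notation}
Fix a nontrivial character $\psi$ of $F$ and the self-dual measure $\mathrm dx$. Put
$\mathrm d^\times x=\mathrm dx/|x|$ and $\wh u(\xi)=\CF_\psi u(\xi)=\int u(x)\psi(x\xi)\ud x$. If
$A=\{1\}$, then $\mathrm d^\times a$ has mass one. If $A=F^\times$, statements about functions on
$\Fc$ or $T_\alpha$ are meant for almost all $a$. The Weil constant has absolute value one and
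satisfies $\lambda_\alpha^2=\eta_\alpha(-1)$. Characters are unitary unless called
quasi-characters. The Schwartz space $\CS$ is $C_c^\infty$ if $F$ is non-archimedean. Otherwise it
consists of the functions whose invariant derivatives decay faster than any power of an algebraic
norm.

Give $E^a_\alpha$ the measure $\mathrm de$ pulled back from $|t^2-4a|^{-1/2}\ud t$ by the trace. Then
$\mathrm de\ud^\times a$ is the Haar measure $\mathrm d_Ex/|\Nr x|$ on $E_\alpha^\times$, where
$\mathrm d_Ex$ is self-dual for $\psi\circ\tr$. On $\Fc$ and on $T_\alpha$ we use the bilinear
pairings
\[
\la f,f'\ra_a=|a|^{-1/2}\int_F (ff')(t,a)\ud t,\qquad
\la u,u'\ra_a=\int_{E^a_\alpha}uu'\ud e,\qquad
\la\ ,\ \ra=\int_A\la\ ,\ \ra_a\ud^\times a .
\]
For a quasi-character $\chi$ of $T_\alpha$ put $\phi_\chi=\nu_\alpha(\chi+\chi^\iota)/\Delta$, so that
\begin{equation}\label{eq:phi}
\la f,\phi_\chi\ra_a=\la f\circ\bc,\chi\ra_a .
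\end{equation}
Let $\delta(x,y)=|x/y|$ on $T_0$. Finally, put
\[
\nn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\mm(b)=\begin{pmatrix}b&0\\0&1\end{pmatrix},\qquad
w_a=\begin{pmatrix}0&-a\\1&0\end{pmatrix}.
\]
The mirabolic subgroup $P=\{\nn(x)\mm(b)\}$ has the left Haar measure
$\mathrm dp=|b|^{-1}\ud x\ud^\times b$, and $\mathrm d(p^{-1})=|b|\ud p$. It acts on $G$ by
conjugation, and on $V=L^2(F^\times,\mathrm d^\times\xi)$ by
\[
\big(\tau(\nn(x)\mm(b))v\big)(\xi)=\psi(x\xi)v(b\xi).
\]

\section{Characters, Bernstein center and orbital integrals}\label{sec:prelim}

\subsection{Tempered representations}\label{ss:facts}
For $\GL_2$, the set $\wh G$ is the tempered dual. For $\SL_2$, a packet is an orbit under conjugation
by $\GL_2(F)$. We identify it with the sum of its members, which is the restriction of an irreducible
tempered representation of $\GL_2(F)$ \cite[\S2]{LL}.

If $F$ is non-archimedean, a measurable function on $\wh G$ is \emph{rapidly decreasing} if it is
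bounded and supported on finitely many Bernstein components. If $F$ is archimedean, we ask that it be
$O((1+\|\pi\|)^{-N})$ for all $N$, where $\|\pi\|$ is the Hermitian norm of the infinitesimal
character. We quote the following classical facts.

\smallskip\noindent\textbf{(R1) Kirillov model} (\cite[\S2]{JL}, \cite[\S3]{JS}).
Every irreducible tempered representation of $\GL_2(F)$ has a unitary realization on $V$ in which $P$
acts by $\tau$.

\smallskip\noindent\textbf{(R2) Characters} (\cite[\S7]{JL}, \cite{Del}, \cite{Wallach}).
For $h\in\CS(G)$, the function $h/(\Delta\circ\bc)$ is integrable, $\pi(h)$ is of trace class, and
$\tr\pi(h)=\int_Gh\cdot(\theta_\pi\circ\bc)\ud g$. The number $M_\pi=\sup\Delta|\theta_\pi|$ is bounded
on each Bernstein component, and on all of $\wh G$ if $F$ is archimedean. The principal series
$\pi_\chi$ attached to a character $\chi$ of $T_0$ has character $\phi_\chi$. If $F$ is
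non-archimedean, the Steinberg representation has character $\theta_\St=\phi_{\delta^{1/2}}-1$.

\smallskip\noindent\textbf{(R3) Plancherel formula} (\cite{Wald}, \cite{Wallach}).
There is a measure $\mathrm d\pi$ on $\wh G$, invariant under twisting by characters of $G$, such that
\[
\int_Gh\,\ov{h'}\ud g=\int_{\wh G}\tr\big(\pi(h)\pi(h')^*\big)\ud\pi,\qquad h,h'\in\CS(G).
\]
Rapidly decreasing functions are integrable for $(1+M_\pi)\ud\pi$, and the trace norm $\|\pi(h)\|_1$
is rapidly decreasing. For $\SL_2$ we have grouped the usual formula by packets, which is possible
because the Plancherel measure is invariant under conjugation by $\GL_2(F)$. We never need to know
$\mathrm d\pi$ explicitly.

\smallskip\noindent\textbf{(R4) Classification} (\cite[\S\S4--5]{JL}, \cite{Cas}, \cite[\S2]{LL}).
A character $\chi$ of $E_\alpha^\times$ gives an irreducible tempered representation $\pi_\chi$ of
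$\GL_2(F)$, whose parameter is induced from $\chi$. One has $\pi_{\chi^\iota}=\pi_\chi$,
$\pi_{\ov\chi}=\pi_\chi^\vee$ and $\pi_{\chi\cdot\mu\circ\Nr}=\pi_\chi\otimes\mu$. If $\alpha\neq0$ and
$\chi|_{E^1_\alpha}\ne1$, then $\pi_\chi$ is a discrete series representation; otherwise it is a
principal series. The only other irreducible tempered representations are the twists of $\St$, for
non-archimedean $F$.

Two discrete series $\pi_\chi$ and $\pi_{\chi'}$, coming from $E_\alpha$ and $E_\beta$, are twists of
each other in exactly two cases: $\alpha=\beta$ and $\chi'=\chi^{\pm1}$ on $E^1_\alpha$; or
$\chi|_{E^1_\alpha}$ and $\chi'|_{E^1_\beta}$ both have order two. For a discrete series $\sigma$, let
$n_\sigma$ be the number of characters $\mu$ with $\sigma\otimes\mu\simeq\sigma$. It is $1$ for twists
of $\St$, it is $4$ if $\sigma=\pi_\chi$ with $\chi|_{E^1_\alpha}$ of order two, and it is $2$
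otherwise. For $\SL_2$, one defines $\pi_\chi$ by extending $\chi$ to $E_\alpha^\times$ and then
restricting the representation.

\smallskip\noindent\textbf{(R5) Elliptic orthogonality} (\cite[\S15]{JL}).
Let $\sigma,\sigma'$ be discrete series of $\GL_2(F)$ with the same central character. With Haar
measures of total mass one,
\[
\frac12\sum_{\alpha\neq0}\int_{E_\alpha^\times/F^\times}
\big(\Delta^2\,\ov{\theta_\sigma}\,\theta_{\sigma'}\big)\circ\bc
=\begin{cases}1&\text{if }\sigma\simeq\sigma',\\0&\text{otherwise.}\end{cases}
\]

\subsection{Stable Bernstein center}\label{ss:center}
Let $\gamma$ be a bounded measurable function on $\wh G$. The invariant distribution that acts on each
$\pi$ by $\gamma(\pi)$, or that has \emph{multiplier} $\gamma$, is
\[
h\longmapsto\int_{\wh G}\gamma(\pi)\tr\pi(h^\vee)\ud\pi,\qquad h^\vee(g)=h(g^{-1}).
\]
Convolution corresponds to the product of multipliers. If $\gamma$ is rapidly decreasing, then by (R2)
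and (R3) this distribution is $(J_\gamma\circ\bc)\ud g$, where
\begin{equation}\label{eq:J}
J_\gamma=\int_{\wh G}\gamma(\pi)\,\ov{\theta_\pi}\ud\pi=O(\Delta^{-1}).
\end{equation}

The space $\Zf$ consists of the distributions whose multiplier has the form
\begin{equation}\label{eq:mult}
\gamma(\pi_\chi)=\la J_\alpha,\chi\ra,\qquad
\gamma(\St\otimes\mu)=\la J_0,\delta^{1/2}\cdot\mu\circ\Nr\ra
\end{equation}
for some $J_\alpha\in\CS(T_\alpha)$. Here and below, terms involving $\St$ are omitted when $F$ is
archimedean. Such multipliers are rapidly decreasing.

For archimedean $F$ we take \eqref{eq:mult} as the definition; these are the data considered in
\cite[\S8.1]{LN}. For non-archimedean $F$ it agrees with the usual definition. Indeed, the Bernstein
center is the ring of regular functions on the variety of cuspidal supports \cite{BD}. The regular
functions of $\chi$ supported on finitely many components are the Mellin transforms of
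$\CS(T_\alpha)$, and $\St$ has cuspidal support $\delta^{1/2}$. A stable element is invariant under
conjugation by $\GL_2(F)$, so its scalars are constant on packets. The converse follows from
\eqref{eq:J}.

By (R4), the equations \eqref{eq:mult} prescribe $\gamma$ on all of $\wh G$. They are consistent
exactly when $\la J_\alpha,\chi\ra$ depends only on $\pi_\chi$. This is the first assertion of
Theorem~\ref{thm:inv}.

\subsection{Orbital integrals on the open Bruhat cell}\label{ss:cell}
An element of $G$ with determinant $a$ and lower left entry $c\neq0$ can be written uniquely as
\[
g=\nn(x)\,\mm(c)^{-1}w_a\mm(c)\,\nn(y)=p\,s(t,a)\,p^{-1},
\]
where $p=\nn(x)\mm(c)^{-1}$, $t=c(x+y)=\tr g$, and $s(t,a)=w_a\nn(t)$ is the companion matrix. We use
the Haar measure
\[
\mathrm dg=|a|^{-1}|c|\ud x\ud y\ud c\ud^\times a=|a|^{-1}\ud p\ud t\ud^\times a .
\]
On $\GL_2(F)$ this is $|\det g|^{-2}$ times the additive measure on matrices. The stable orbital
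integral
\[
\SO(h)(t,a)=|a|^{-1/2}\int_Ph\big(p\,s(t,a)\,p^{-1}\big)\ud p
\]
then satisfies $\int_Gh\cdot(f\circ\bc)\ud g=\la\SO(h),f\ra$. In particular
$\tr\pi(h)=\la\SO(h),\theta_\pi\ra$.

For a function $h$ on the open cell, put
\[
\wh h(\xi,\xi',c,a)=\iint h(x,y,c,a)\,\psi(\xi x+\xi'y)\ud x\ud y .
\]
Let $\CS_0(G)$ be the space of $h$ with
$\wh h\in C_c^\infty(F^\times\times F^\times\times F^\times\times A)$. Such an $h$ is Schwartz in
$(x,y)$ and compactly supported in $(c,a)$, so its extension by zero lies in $\CS(G)$. Let
$\CS_0(\Fc)$ be the space of functions $u$ on $\Fc$ with $\wh u\in C_c^\infty(F^\times\times A)$.

\begin{lem}\label{lem:cell}
For $h\in\CS_0(G)$ and $g$ in the open cell,
\begin{align}
\int_Ph(p^{-1}gp)\ud p&=|\det g|^{1/2}\,\SO\big(|c|^{-1}h\big)(\bc(g)),\label{eq:avg}\\
\wh{\SO(h)}(\xi,a)&=|a|^{-1/2}\int\wh h(c\xi,c\xi,c,a)\,|c|\ud c.\label{eq:SOhat}
\end{align}
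Every $u\in\CS_0(\Fc)$ equals $\SO(h)$ for some $h\in\CS_0(G)$.
\end{lem}

\begin{proof}
In \eqref{eq:avg}, left invariance of $\mathrm dp$ lets us replace $g$ by its companion matrix. We
then replace $p$ by $p^{-1}$, which multiplies $\mathrm dp$ by $|c|^{-1}$. Formula \eqref{eq:SOhat}
follows from $\psi(\xi t)=\psi(c\xi x+c\xi y)$. For the last claim take
\[
\wh h(\xi,\xi',c,a)=|a|^{1/2}\,\wh u(\xi/c,a)\,\beta(c)\,\beta'(\xi'/\xi),
\]
where $\beta,\beta'\in C_c^\infty(F^\times)$, $\int\beta(c)|c|\ud c=1$ and $\beta'(1)=1$.
\end{proof}

These test functions suffice for the following reason. We have $\Delta(\cdot,a)^{-1}\in L^r(F)$ for
$1<r<2$, and its norm for the measure $|a|^{-1/2}\ud t$ depends only on the square class of $a$. By
the Hausdorff--Young inequality,
\begin{equation}\label{eq:HY}
f=O(\Delta^{-1})\quad\Longrightarrow\quad\wh f(\cdot,a)\in L^3(F),
\end{equation}
with norm locally bounded in $a$. So if $f$ is either $O(\Delta^{-1})$ or integrable on $\Fc$, then
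$\wh f$ is a locally integrable \emph{function} on $F\times A$. It is therefore determined by the
numbers
\begin{equation}\label{eq:test}
\la f,u\ra=\iint\wh f(-\xi,a)\,\wh u(\xi,a)\,|a|^{-1/2}\ud\xi\ud^\times a,\qquad u\in\CS_0(\Fc).
\end{equation}

\section{Gelfand--Graev stable transfer}\label{sec:GG}

\subsection{The character formula}
Let $E=E_\alpha$ be a field and $\chi$ a character of $E^\times$; we drop the index $\alpha$. We recall
the construction of $\pi_\chi$ \cite[Props.~1.3, 1.5 and \S\S4--5]{JL}. Its central character is
$\omega=\eta\chi|_{F^\times}$. Let $\Phi\in\CS(E)$ satisfy $\Phi(ze)=\chi(e)^{-1}\Phi(z)$ for
$e\in E^1$. It corresponds to the vector $v\in V$ supported on $\Nr E^\times$ with
$v(\Nr z)=|\Nr z|^{1/2}\chi(z)\Phi(z)$. On such vectors $w_1$ acts through the Weil representation:
\[
(w_1\Phi)(z)=\lambda^{-1}\int_E\psi\big(-\tr(zx^\iota)\big)\Phi(x)\ud_Ex .
\]

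\begin{pro}[Gelfand--Graev]\label{pro:GG}
For every $\alpha\in\CI$ and every character $\chi$ of $T_\alpha$, one has
$\theta_{\pi_\chi}=\GG_\alpha(\phi_\chi)$.
\end{pro}

\begin{proof}
For $\alpha=0$ this is part of (R2), so let $E$ be a field. For $v\in C_c^\infty(\Nr E^\times)$, the
substitution $e=zx^\iota$ gives
\[
(\pi_\chi(w_1)v)(\xi)=\int\omega(\xi')^{-1}j(\xi\xi')v(\xi')\ud^\times\xi',\qquad
j(y)=\lambda^{-1}|y|^{1/2}\int_{E^y}\psi(-\tr e)\chi(e)\ud e .
\]
As operators on $v$, both sides obey the relation $w_1\mm(b)=\omega(b)\mm(b)^{-1}w_1$. So the formula
holds for all $v\in C_c^\infty(F^\times)$. Thus $w_a=\mm(a)w_1$ acts by the kernel
$k_a(\xi,\xi')=\omega(\xi')^{-1}j(a\xi\xi')$. Replacing $e$ by $\xi e$ and using \eqref{eq:phi}, we
find
\[
|\xi|^{-1}k_a(\xi,\xi)=\lambda^{-1}\eta(\xi)|a|^{1/2}\int_{E^a}\psi(-\xi\tr e)\chi(e)\ud e
=\lambda\,\eta(-\xi)\,\wh{\phi_\chi}(-\xi,a).
\]

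Let $h\in\CS_0(G)$ and $u=\SO(h)$. The operator $\pi_\chi(h)$ has the kernel
\[
\iint\wh h(\xi,\xi',c,a)\,k_a(\xi/c,\xi'/c)\,|c|\,|a|^{-1}\ud c\ud^\times a,
\]
which is smooth and compactly supported on $F^\times\times F^\times$. Its trace is the integral over
the diagonal. After the substitution $\xi\mapsto c\xi$, formula \eqref{eq:SOhat} gives
\[
\la\theta_{\pi_\chi},u\ra
=\iint|\xi|^{-1}k_a(\xi,\xi)\,\wh u(\xi,a)\,|a|^{-1/2}\ud\xi\ud^\times a .
\]
By Lemma~\ref{lem:cell} and \eqref{eq:test}, we get
$\wh{\theta_{\pi_\chi}}=\lambda\eta\,\wh{\phi_\chi}$, which is the claim. For $\GL_2$ it holds for
every $a$, because both sides of the claim are multiplied by $\omega(b)$ under
$(t,a)\mapsto(bt,b^2a)$.
\end{proof}

\subsection{Stable transfer}
The Fourier multiplier $\eta_\alpha$ is bounded on $L^r(F)$ for $1<r<\infty$. For $F=\BR$ this is
M.~Riesz's theorem on the Hilbert transform. For non-archimedean $F$ see \cite[Ch.~VI]{Tai}.

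\begin{cor}\label{cor:transfer}
Suppose that $f(\cdot,a)\in L^1(F)\cap L^6(F)$. Then, with $C$ independent of $f$ and $a$,
\[
\|\CT_\alpha f\|_{L^2(E^a_\alpha)}\le C\la|f|^6,1\ra_a^{1/6},\qquad
\la\CT_\alpha f,\chi\ra_a=\la f,\theta_{\pi_\chi}\ra_a .
\]
\end{cor}

\begin{proof}
The bound follows from boundedness on $L^6$ and H\"older's inequality, since $\Delta^{-1}\in L^{3/2}$.
The operator $\lambda_\alpha\CF_\psi\eta_\alpha\CF_{\psi^{-1}}$ on $L^6$ is the transpose of
$\GG_\alpha$ on $L^{6/5}$, and $\phi_\chi\in L^{6/5}$. So the identity follows from \eqref{eq:phi} and
Proposition~\ref{pro:GG}.
\end{proof}

\section{The Lafforgue transform}\label{sec:Laf}

\subsection{Orthogonality on the mirabolic subgroup}
Let $D$ be multiplication by $|\xi|$ on $V$, and let $(\ ,\ )$ be the inner product of $V$.

\begin{lem}[cf.\ \cite{DM}]\label{lem:DM}
Let $K\subset F^\times$ be compact. Let $X,Y$ be trace class operators on $V$ with
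$X=\mathbf 1_KX\mathbf 1_K$. Then
\[
\int_P\tr\big(\tau(p)DX\tau(p)^{-1}Y\big)\ud p=\tr X\cdot\tr Y,
\]
and the integral of the absolute value is at most $C_K\|X\|_1\|Y\|_1$.
\end{lem}

\begin{proof}
Let $v,v'\in V$ with $v$ supported in $K$. Parseval's identity in the variable $x$ gives
\[
\int_P|(\tau(p)v,v')|^2\ud p
=\iint|v(b\xi)|^2|v'(\xi)|^2\,\frac{\mathrm d\xi}{|\xi|^2}\,\frac{\mathrm d^\times b}{|b|}
=\|D^{-1/2}v\|^2\,\|v'\|^2 .
\]
Suppose that $X=(\cdot,v_2)v_1$ and $Y=(\cdot,v_1')v_2'$ have rank one. The integrand is then
$(\tau(p)Dv_1,v_1')\ov{(\tau(p)v_2,v_2')}$. By polarization its integral is
$(v_1,v_2)(v_2',v_1')=\tr X\cdot\tr Y$. The bound follows from the Cauchy--Schwarz inequality, as
$|\xi|^{\pm1/2}$ is bounded on $K$. In general, sum over the singular value decompositions of $X$ and
$Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Laf}}
Let $u\in\CS_0(\Fc)$, and choose $h\in\CS_0(G)$ with $\SO(h)=u$. Define $h^\sharp\in\CS_0(G)$ by
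\[
\wh{h^\sharp}(\xi,\xi',c,a)=|\xi|\,\wh h(\xi,\xi',c,a).
\]
We compute the average of $h^\sharp$ over $P$ in two ways.

\emph{Geometric side.} Since $|c|^{-1}|c\xi|=|\xi|$, formula \eqref{eq:SOhat} shows that
$\SO(|c|^{-1}h^\sharp)$ has Fourier transform $|\xi|\,\wh u$. Hence by \eqref{eq:avg}, for $g$ in the
open cell,
\begin{equation}\label{eq:geom}
\int_Ph^\sharp(p^{-1}gp)\ud p=\Laf(u)(\bc(g)).
\end{equation}
The integral of the absolute value is $\iint|h^\sharp(x,t/c-x,c,a)|\,|c|^{-1}\ud x\ud c$, which is
bounded in $g$.

\emph{Spectral side.} Realize $\pi\in\wh G$ on $V$ by (R1). Let $\beta\in\CS(F)$, viewed as a measure
on the subgroup $\nn(F)$. Left convolution by $\beta$ multiplies $\wh h$ by $\wh\beta(\xi)$, and it
multiplies $\pi(h)$ on the left by the function $\wh\beta$. The same holds on the right, with $\xi'$
in place of $\xi$. Take $\wh\beta\in C_c^\infty(F^\times)$ equal first to $1$, and then to $|\xi|$, on a
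large compact set. We obtain
\[
\pi(h)=\mathbf 1_K\pi(h)\mathbf 1_K,\qquad\pi(h^\sharp)=D\pi(h),
\]
with $K\subset F^\times$ compact and independent of $\pi$. For $h'\in C_c^\infty(G)$, we now apply
\eqref{eq:geom}, (R3) and Lemma~\ref{lem:DM} in turn:
\begin{align*}
\int_G\Laf(u)(\bc(g))\,\ov{h'(g)}\ud g
&=\int_P\int_Gh^\sharp(p^{-1}gp)\,\ov{h'(g)}\ud g\ud p\\
&=\int_P\int_{\wh G}\tr\big(\tau(p)D\pi(h)\tau(p)^{-1}\pi(h')^*\big)\ud\pi\ud p\\
&=\int_{\wh G}\tr\pi(h)\,\ov{\tr\pi(h')}\ud\pi .
\end{align*}
The last interchange is justified by $\int C_K\|\pi(h)\|_1\|\pi(h')\|_1\ud\pi<\infty$. As $h'$ is
arbitrary, $\Laf(u)=\int\la u,\theta_\pi\ra\ov{\theta_\pi}\ud\pi$. Applying this to $\ov u$ and taking
complex conjugates, we get
\begin{equation}\label{eq:packet}
\Laf(u)=\int_{\wh G}\la u,\ov{\theta_\pi}\ra\,\theta_\pi\ud\pi,\qquad u\in\CS_0(\Fc),
\end{equation}
with rapidly decreasing coefficients $\la u,\ov{\theta_\pi}\ra$.

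\emph{Duality.} Let $f$ and $\gamma$ be as in the theorem. Since $|\theta_\pi|\le M_\pi/\Delta$ and
$f/\Delta$ is integrable, we may pair \eqref{eq:packet} with $f$ under the integral sign. By
\eqref{eq:J},
\[
\la f,\Laf(u)\ra=\int_{\wh G}\gamma(\pi)\la u,\ov{\theta_\pi}\ra\ud\pi=\la J_\gamma,u\ra .
\]
Now $f$ is integrable and $J_\gamma=O(\Delta^{-1})$. So \eqref{eq:test} gives
$\wh{J_\gamma}=|a|^{1/2}|\xi|\,\wh f$, that is, $J_\gamma=\Laf(f)$. \qed

\begin{rmk}
By (R2) and (R3), the theorem applies to $f=\SO(h)$ for every $h\in\CS(G)$. So if
$\tr\pi(h)=\gamma(\pi)$ on $\wh G$, then
$\SO(h)=|a|^{-1/2}\CF_\psi(|\cdot|^{-1}\CF_{\psi^{-1}}J_\gamma)$. This is the formula of
\cite[Thm.~5.1.1]{LN} for the section $\mathrm{LafSec}$. The proof used neither (R4) nor (R5), so it
also works over the finite extensions of $\mathbb Q_2$. Validity in residual characteristic two is
stated in \cite{Luo}.
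\end{rmk}

\section{Inversion formula}\label{sec:inv}

\subsection{Elliptic orthogonality with fixed determinant}
Let $\Sigma$ be a set of representatives for the discrete series of $\GL_2(F)$ modulo twisting. It is
empty if $F=\BC$, and we let it contain $\St$ if $F$ is non-archimedean. For $\sigma\in\Sigma$, let
$A_\sigma\subset F^\times$ be the common kernel of the $n_\sigma$ characters $\mu$ with
$\sigma\otimes\mu\simeq\sigma$. These $\mu$ have trivial square, and $\theta_\sigma(\cdot,a)=0$ for
$a\notin A_\sigma$. Put
\[
\eps_\sigma=\frac2{n_\sigma}\,\bv\Delta\,\ov{\theta_\sigma},\qquad
\|f\|_a=\la|f|,1+\Delta^{-1}\ra_a .
\]

\begin{lem}\label{lem:dual}
Let $a\in F^\times$.
\begin{enumerate}
\item For $\sigma,\sigma'\in\Sigma$, the number $\la\eps_\sigma,\theta_{\sigma'}\ra_a$ is $1$ if
$\sigma=\sigma'$ and $a\in A_\sigma$, and is $0$ otherwise.
\item For $x\in\ell^2(\Sigma)$, the series $\sum x_\sigma\eps_\sigma(\cdot,a)$ converges for
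$\|\cdot\|_a$. Its norm is at most $C\|x\|_2$, with $C$ independent of $a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put
\[
I(a)=\la\bv\Delta\ov{\theta_\sigma},\theta_{\sigma'}\ra_a
=\frac12\sum_{\alpha\ne0}\bv_\alpha\int_{E^a_\alpha}
\big(\Delta^2\,\ov{\theta_\sigma}\,\theta_{\sigma'}\big)\circ\bc\ud e .
\]
If the two central characters differ at $-1$, the integrand is odd in $t$, and $I=0$. Otherwise their
ratio is the square of a character. Twisting $\sigma'$ only multiplies $I$ by a character, so we may
assume that the central characters agree. Then $I$ is a function on the finite group
$F^\times/F^{\times2}$. Let $\mu$ be a character of this group. Each $\Nr E_\alpha^\times$ has index two
in $F^\times$, so the mean value of $I\mu$ is half the left side of (R5) for the pair
$(\sigma,\sigma'\otimes\mu)$. Hence $I=\frac12\sum\mu$, the sum being over the $\mu$ with
$\sigma\simeq\sigma'\otimes\mu$. This proves (1).

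(2) Give the elliptic part of $F\times\{a\}$ the measure $(\bv\Delta)^{-1}|a|^{-1/2}\ud t$. Its mass is
at most $\frac12\sum_{\alpha\ne0}\bv_\alpha^{-2}$, and $\Delta\le2$ on this set. So the $L^2$-norm
dominates $\|\cdot\|_a$ there, uniformly in $a$. By (1), the $\eps_\sigma$ are orthogonal in this
$L^2$-space and have squared norm at most $2$.
\end{proof}

\subsection{The operators attached to the nonsplit tori}
For $\alpha\neq0$, let $\Sigma_\alpha$ be the set of $\sigma\in\Sigma$ of the form $\pi_\chi$ with
$\chi$ a character of $E_\alpha^\times$. Choose one such $\chi=\chi_{\alpha,\sigma}$. By (R4), these
sets cover $\Sigma\setminus\{\St\}$, and they overlap only in the one $\sigma$ with $n_\sigma=4$.
Removing it from $\Sigma_{\pm1/2}$ gives a partition
$\Sigma\setminus\{\St\}=\bigsqcup_{\alpha\neq0}\Sigma^\circ_\alpha$.

\begin{lem}\label{lem:E}
Let $\alpha\neq0$ and let $u\in L^2(E^a_\alpha)$ be $\iota$-invariant. On $F\times\{a\}$,
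\[
\CE_\alpha(u)=\sum_{\sigma\in\Sigma_\alpha}\la u,\chi_{\alpha,\sigma}\ra_a\,\eps_\sigma,\qquad
\CE^\circ_\alpha(u)=\sum_{\sigma\in\Sigma^\circ_\alpha}\la u,\chi_{\alpha,\sigma}\ra_a\,\eps_\sigma .
\]
\end{lem}

\begin{proof}
We may assume that $E^a_\alpha$ is nonempty, hence a torsor under the compact group $E^1_\alpha$. Let
$\chi$ run over the characters of $E^1_\alpha$, each extended in one way to $E_\alpha^\times$. Then
$u=\bv_\alpha\sum\la u,\chi\ra_a\ov\chi$ in $L^2(E^a_\alpha)$. Averaging over $\iota$ gives
\[
\frac{\nu_\alpha(u)}{\bv_\alpha\Delta}=\frac12\sum_\chi\la u,\chi\ra_a\,\phi_{\ov\chi}
\quad\text{in }L^1(F).
\]
The operator $\GG_\alpha$ is continuous from $L^1(F)$ to tempered distributions. So by
Proposition~\ref{pro:GG}, as distributions on the elliptic locus,
\[
\CE_\alpha(u)=\frac12\sum_\chi\la u,\chi\ra_a\,\bv\Delta\,\ov{\theta_{\pi_\chi}} .
\]
Each term is independent of the chosen extension and is unchanged by $\chi\mapsto\chi^\iota$. The
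trivial character contributes zero, as it gives a principal series. By (R4), each
$\sigma\in\Sigma_\alpha$ accounts for $4/n_\sigma$ of the other terms, which is the first formula. The
series converges for $\|\cdot\|_a$ by Bessel's inequality and Lemma~\ref{lem:dual}(2). Passing to
$u^{++}$ deletes the term with $n_\sigma=4$, which gives the second formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inv}}\label{ss:proofinv}
Let $\gamma$ be the multiplier \eqref{eq:mult}. Let $f$ be the function to which $\Laf$ is applied in
(1), (2) or (3). By Theorem~\ref{thm:Laf}, it suffices to show that
$\int_A\|f\|_a\ud^\times a<\infty$ and that $\la f,\theta_\pi\ra=\gamma(\pi)$ for all $\pi\in\wh G$.

Put $\gamma_a(\sigma)=\la J_\alpha,\chi_{\alpha,\sigma}\ra_a$ for $\sigma\in\Sigma^\circ_\alpha$, and
$\gamma_a(\St)=\la J_0,\delta^{1/2}\ra_a$. Then \eqref{eq:mult} says that
\begin{equation}\label{eq:mellin}
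\gamma(\sigma\otimes\mu)=\int_A\gamma_a(\sigma)\mu(a)\ud^\times a
\end{equation}
for every $\sigma\in\Sigma$ and every character $\mu$. The left side is unchanged when $\mu$ is
multiplied by a character fixing $\sigma$. By Mellin inversion, $\gamma_a(\sigma)=0$ for
$a\in A\setminus A_\sigma$.

Put $f_0=\nu_0(J_0)$. We claim that in all three cases
\begin{equation}\label{eq:f}
f=f_0+\sum_{\sigma\in\Sigma}\big(\gamma_a(\sigma)-\la f_0,\theta_\sigma\ra_a\big)\,\eps_\sigma .
\end{equation}
Indeed, by Corollary~\ref{cor:transfer} and Lemma~\ref{lem:E}, the sum over $\Sigma^\circ_\alpha$ is
$\CE^\circ_\alpha(J_\alpha-\CT_\alpha f_0)$. For $\sigma=\St$, formula \eqref{eq:phi} gives
$\gamma_a(\St)=\la f_0,\phi_{\delta^{1/2}}\ra_a$. So by (R2) the coefficient is $\la f_0,1\ra_a$, while
$\eps_\St=-2\bv\Delta$. This is the extra term in $\CE_0^{\perp\triv}$, and the claim follows.

By Lemma~\ref{lem:dual}(2), Bessel's inequality and Corollary~\ref{cor:transfer},
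\[
\|f\|_a\le C\Big(\|f_0\|_a+\la|f_0|^6,1\ra_a^{1/6}
+\sum_{\alpha\neq0}\|J_\alpha\|_{L^2(E^a_\alpha)}\Big).
\]
The right side is integrable over $A$, because the $J_\alpha$ are Schwartz functions.

The $\eps_\sigma$ vanish on the split locus. So for a character $\chi$ of $T_0$ we have
\[
\la f,\theta_{\pi_\chi}\ra=\la f_0,\phi_\chi\ra=\la J_0,\chi\ra=\gamma(\pi_\chi).
\]
For $\sigma\in\Sigma$, the functional $\la\cdot,\theta_\sigma\ra_a$ is continuous for $\|\cdot\|_a$, so
it can be applied to \eqref{eq:f} term by term. If $a\in A_\sigma$, Lemma~\ref{lem:dual}(1) gives
$\la f,\theta_\sigma\ra_a=\gamma_a(\sigma)$. If $a\notin A_\sigma$, both sides are zero. Hence
$\la f,\theta_{\sigma\otimes\mu}\ra=\gamma(\sigma\otimes\mu)$ by \eqref{eq:mellin}. By (R4), we have
covered all of $\wh G$. \qed

\subsection{Calculation of the descent}
We prove Corollary~\ref{cor:descent}. With $f$ as above, $\wh f=|a|^{-1/2}|\xi|^{-1}\wh J$. For fixed
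$a$ this function is bounded, because $f(\cdot,a)$ is integrable. On $|\xi|\ge1$ it is the product of
a function in $L^{3/2}$ and a function in $L^3$, by \eqref{eq:J} and \eqref{eq:HY}. So it is
integrable, and $f(\cdot,a)$ is bounded.

The formula to be proved now reads $J_\alpha=\CT_\alpha f$. For $\alpha=0$ this is clear from
\eqref{eq:f}. Let $\alpha\ne0$. By Corollary~\ref{cor:transfer},
$\la\CT_\alpha f,\chi\ra_a=\la f,\theta_{\pi_\chi}\ra_a$. This integrable function of $a$ has Mellin
transform $\mu\mapsto\gamma(\pi_\chi\otimes\mu)$, and so does $\la J_\alpha,\chi\ra_a$. Hence
$\CT_\alpha f$ and $J_\alpha$ have the same Fourier coefficients on $E^a_\alpha$. \qed

\section{Nonabelian Fourier kernels}\label{sec:kernel}

For $G=F^\times\times\SL_2(F)$, the set $\wh G$ and its measure are products, and twists are taken
through $\partial$. The space $\Zf$ is again described by \eqref{eq:mult}, with $\mu\circ\partial$ in
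place of $\mu\circ\Nr$. Theorem~\ref{thm:inv} holds for this group: by Mellin inversion on
$F^\times$, it is the statement for $\SL_2$ applied to the functions $J_\alpha(b,\cdot)$ for each
$b\in F^\times$.

\subsection{The abelian kernels}\label{ss:abelian}
We use the following standard properties of local factors \cite{Tate}. Gamma factors are
multiplicative and do not depend on the monodromy operator. They satisfy
$\gamma(s,\operatorname{Ind}\chi,\psi)=\lambda_\alpha\gamma(s,\chi,\psi\circ\tr)$ for a quasi-character
$\chi$ of $E_\alpha^\times$. For tempered $\pi$ we have $|\gamma^\rho(\pi)|=1$, and
$\gamma^\rho(\pi\otimes\mu)$ is holomorphic in the quasi-character $\mu$ for
$\operatorname{Re}\mu>-1/2$.

The parameter of $\pi_\chi$ is induced from $E_\alpha$. The Weil group elements that are nontrivial on
$E_\alpha$ exchange opposite weight lines of $\rho$. If there is a zero weight line, they act on it
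through $\SO_3(\BC)$ by $(-1)^n$. So for $\GL_2(F)$,
\begin{equation}\label{eq:odd}
\gamma^\rho(\pi_\chi)=\lambda_\alpha^{n+1}\prod_{i=0}^n\gamma(\tfrac12,\chi_i^{-1},\psi\circ\tr),
\qquad\chi_i(e)=\chi\big(e\,(e/e^\iota)^i\big).
\end{equation}
For $F^\times\times\SL_2(F)$, put $\chi_0(b)=\chi(b,1)$ and
$\chi_i(e)=\chi\big(\Nr e,(e/e^\iota)^i\big)$ for $i\geq1$. Then
\begin{equation}\label{eq:even}
\gamma^\rho(\pi_\chi)=\lambda_\alpha^{n}\,\gamma(\tfrac12,\chi_0^{-1}\eta_\alpha^n,\psi)
\prod_{i=1}^n\gamma(\tfrac12,\chi_i^{-1},\psi\circ\tr).
\end{equation}
The products of Tate factors are the Mellin transforms of the abelian kernels. The powers of
$\lambda_\alpha$ are the constants $\kappa^\rho_\alpha$ of \cite[\S2.4]{LN}.

\subsection{Proof of Theorem~\ref{thm:kernel}}
Write $\varphi(b)=\int\check\varphi(\mu)\mu(b)\ud\mu$, an integral over the characters of $F^\times$.
As $\mathrm d\pi$ is invariant under twists, $\varphi J^\rho$ has the bounded multiplier
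\begin{equation}\label{eq:shift}
\gamma_\varphi(\pi)=\int_{\operatorname{Re}\mu=r}\check\varphi(\mu)\,\gamma^\rho(\pi\otimes\mu)\ud\mu,
\end{equation}
with $r=0$. Likewise, $\varphi\wt J^\rho_\alpha$ has Mellin transform
$\chi\mapsto\gamma_\varphi(\pi_\chi)$. We must check that the product of $\gamma_\varphi$ with the
multiplier of $\zeta$ has the form \eqref{eq:mult}.

Let $F$ be archimedean. Then $\check\varphi$ is entire and decreases rapidly in vertical strips. By
Stirling's formula, the Tate factors in \eqref{eq:odd} and \eqref{eq:even} grow at most polynomially
in the parameters of $\chi_i$ while $\operatorname{Re}\chi_i$ stays in a compact subset of
$[0,\infty)$. So \eqref{eq:shift} holds for every $r\ge0$. Taking $r$ large shows that
$\chi\mapsto\gamma_\varphi(\pi_\chi)$ extends to an entire function of polynomial growth in vertical
strips. Its product with the Mellin transform of $\zeta_\alpha$ is then entire and rapidly decreasing
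in vertical strips. Hence $J_\alpha\in\CS(T_\alpha)$.

Let $F$ be non-archimedean, with uniformizer $\varpi$. Then $\check\varphi$ is supported on finitely
many components, on each of which it is a Laurent polynomial in $\mu(\varpi)$. Again \eqref{eq:shift}
holds for every $r\ge0$. By \eqref{eq:odd} and \eqref{eq:even}, for large $r$ the function
$\gamma^\rho(\pi_\chi\otimes\mu)$ is a Laurent series in $\mu(\varpi)$ whose coefficients are regular in
$\chi$. The integral is a finite linear combination of these coefficients. So
$\gamma_\varphi(\pi_\chi)$ is regular in $\chi$, and $J_\alpha\in\CS(T_\alpha)$. Moreover
$\gamma^\rho(\St\otimes\mu)=\gamma^\rho(\pi_{\delta^{1/2}}\otimes\mu)$ as rational functions of $\mu$.
Thus \eqref{eq:shift} with $r$ large gives
$\gamma_\varphi(\St\otimes\mu)=\gamma_\varphi(\pi_{\delta^{1/2}}\otimes\mu)$, from which the second
equation in \eqref{eq:mult} follows.

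In both cases $\zeta*(\varphi J^\rho)$ lies in $\Zf$ and has descents $J_\alpha$, so
Theorem~\ref{thm:inv} gives the formula.

It remains to remove $\zeta$. If $F$ is archimedean, take the multipliers $\exp(-\|\pi\|^2/k)$, whose
descents are heat kernels. If $F$ is non-archimedean, take the indicator functions of an increasing
sequence of finite unions of Bernstein components, each saturated for packets, that exhausts $\wh G$.
These multipliers have the form \eqref{eq:mult}, are bounded by $1$, and tend to $1$ pointwise. By
(R3) and dominated convergence, $\zeta*(\varphi J^\rho)\to\varphi J^\rho$. \qed

\end{document}
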